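# The Complexity of Finding a Second Maximal Common Subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal common subsequences (MCSs) summarize the patterns shared by a set of strings, and listing them is a basic case of maximal frequent subsequence mining. Buzzega, Conte, Kobayashi, Kurita and Punzi (PODS 2025) showed that it is NP-complete to decide whether a given list of MCSs misses a solution. Their reduction uses an unbounded alphabet and a list of linear size.

In this paper, we give a shorter proof, whose only tool is the greedy subsequence test. It also gives a stronger statement: the problem is NP-complete for *binary* strings and a list containing *one* MCS. Hence MCSs cannot be enumerated in output-polynomial time even over a binary alphabet, unless P = NP.

## 1 Introduction

A collection of strings may share exponentially many subsequences, and most of them are redundant because they occur inside longer shared ones. Pattern mining therefore concentrates on the *maximal common subsequences* (MCSs), those that cannot be extended. Finding a longest one is NP-hard [11], and so is finding a shortest one [6]. Here we are concerned with listing all of them.

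For two strings, MCSs can be enumerated with polynomial delay [3]. For arbitrarily many strings, Buzzega et al. [2] ruled out efficient enumeration, unless P = NP, by proving that it is NP-complete to decide whether a list of MCSs is incomplete. Related hardness results for trees of small height were recently obtained by Komoto, Kurita and Ono [9]. We give a simpler proof of the theorem of [2], which also settles the binary case left open there.

### 1.1 Enumeration, assessment, and indexing

An enumeration algorithm is *output-polynomial* if its running time is polynomial in the input size plus the number of solutions. Two related tasks avoid writing the solutions out. *Assessment* compares their number with a threshold, and *indexing* stores them in a data structure from which they can be retrieved.

Over an unbounded alphabet, all three tasks are shown to be intractable for MCSs in [2]. For binary strings, that paper shows that enumeration and indexing are at least as hard as listing the maximal independent sets of a hypergraph. The latter problem has an output-quasi-polynomial algorithm [7], so this does not give a lower bound under P ≠ NP. Binary assessment with a small threshold is posed in [2] as an open problem.

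### 1.2 Problem definitions and results

Throughout, $\mathcal S$ is a nonempty finite set of strings, $\|\mathcal S\|$ is their total length, and $n$ is their maximum length. We use the problems of [2].

**Problem 1 (Another MCS).** Given $\mathcal S$ and a set $\mathcal Z$ of MCSs of $\mathcal S$, decide whether $\mathcal S$ has an MCS outside $\mathcal Z$.

Theorem 1 of [2] states that this problem is NP-complete even if $|\mathcal Z|=O(n)$. Our main result contains that statement.

**Theorem 1.** *Another MCS is NP-complete, even for binary strings and $|\mathcal Z|=1$.*

Neither restriction can be tightened. If $\mathcal Z$ is empty, the answer is always yes. Over a unary alphabet, the shortest input string is the only MCS.

**Problem 2 (MCS Enumeration).** Given $\mathcal S$, list its MCSs.

**Problem 3 (MCS Indexing).** Given $\mathcal S$, build a data structure that supports polynomial-time membership tests and output-polynomial enumeration for the MCSs of $\mathcal S$.

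**Corollary 1.** *Unless P = NP, neither MCS Enumeration nor MCS Indexing has an output-polynomial time algorithm, even for binary strings.*

**Problem 4 (MCS Assessment).** Given $\mathcal S$ and an integer $z$, decide whether $\mathcal S$ has more than $z$ MCSs.

**Corollary 2.** *MCS Assessment is NP-hard, even for binary strings and $z=1$.*

| Problem | General alphabet [2] | Binary [2] | Binary, this paper |
|---|---|---|---|
| Another MCS | NP-C, $\lvert\mathcal Z\rvert=O(n)$ | open | NP-C, $\lvert\mathcal Z\rvert=1$ |
| MCS Assessment, small $z$ | NP-H, $z=O(n)$ | open | NP-H, $z=1$ |
| MCS Enumeration | no OP | MIS-H | no OP |
| MCS Indexing | no OP | MIS-H | no OP |

*Table 1. NP-C and NP-H stand for NP-complete and NP-hard. "No OP" excludes output-polynomial algorithms unless P = NP. "MIS-H" means at least as hard as listing the maximal independent sets of a hypergraph.*

**Relation to earlier proofs.** Reducing satisfiability to the existence of a maximal solution beyond some known ones goes back to Lawler, Lenstra and Rinnooy Kan [10]. We take from [2, Section 3] the idea of encoding a clause by inserting its literals between copies of a fixed block. A single exceptional MCS of periodic form already appears in the hypergraph reduction of [2, Section 4], which in turn resembles a construction in [1].

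For a formula with $v$ variables, the proof in [2] uses $2v$ characters and an extra input string that forces common subsequences to spell sets of literals. This creates $v$ known MCSs, whose maximality is checked by a case analysis. A further lemma determines which assignments fit into a clause string.

We put no constraint on the form of a common subsequence. Instead, we read an assignment from its *failed* greedy embedding into one fixed string $Z$. This removes the extra string, the large alphabet and the case analysis. The maximality of $Z$ follows by comparing lengths.

The question in Lemma 2 below is a *consistent subsequence* problem with one negative string. Such problems were studied in [5, 8, 12], and we claim no priority for their hardness. Another MCS requires in addition that the negative string be an MCS of the positive ones.

### 1.3 From Another MCS to the other problems

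The corollaries follow from Theorem 1 by a standard argument [2, 10], which we include for completeness.

*Proof of Corollaries 1 and 2.* Let $(\mathcal S,\{Z\})$ be a binary instance of Another MCS, and let $N$ be the number of MCSs of $\mathcal S$. The answer is yes exactly when $N>1$, which proves Corollary 2.

Suppose that an algorithm lists the MCSs within $p(\|\mathcal S\|+N)$ steps, for a polynomial $p$. Run it for $p(\|\mathcal S\|+1)$ steps. If it halts, its output reveals $N$. If it does not, then $N>1$. Thus Another MCS is decided in polynomial time on these instances, and P = NP. Finally, an output-polynomial indexing algorithm would give an output-polynomial enumeration algorithm, by building the index and listing its contents. ∎

## 2 Preliminaries

We write $\varepsilon$ for the empty string and $R^j$ for the concatenation of $j$ copies of $R$. A string $X$ is a *subsequence* of $S$, written $X\preceq S$, if it results from deleting zero or more characters of $S$. It is a *common subsequence* of $\mathcal S$ if $X\preceq S$ for every $S\in\mathcal S$. It is an *MCS* if, moreover, it is a subsequence of no other common subsequence. Since lengths are bounded, every common subsequence extends to an MCS.

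The usual greedy test for $X\preceq S$ will be called the *scan of $S$ for $X$*. It reads $S$ from left to right and maintains the unmatched suffix of $X$, initially all of $X$. While this suffix is nonempty, its first character is said to be *awaited*. If the character read is the awaited one, that character is removed from the suffix. Otherwise nothing changes.

By induction, the matched part is always the longest prefix of $X$ that is a subsequence of the text read so far. Hence $X\preceq S$ if and only if the scan ends with the empty suffix.

## 3 NP-Hardness of Another MCS

We reduce from the satisfiability of CNF formulas, which is NP-complete [4]. Let $\phi$ be a CNF formula over $x_1,\dots,x_v$, and identify True with $1$ and False with $0$. We may assume that no clause contains a variable together with its negation. By adding two fresh variables, numbered first and last, we may also assume that $v\ge2$ and that $(x_1)$ and $(x_v)$ are clauses of $\phi$.

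Let
$$R=010,\qquad Z=R^{v-1}.$$
For $1\le i\le v$, *gap $i$* is the place in $Z$ that follows exactly $i-1$ copies of $R$. For each clause $C$, we insert its literals into the gaps:
$$
S_C=c_1\,R\,c_2\,R\cdots R\,c_v,
\qquad\text{where }
c_i=\begin{cases}
1&\text{if }x_i\in C,\\
0&\text{if }\bar x_i\in C,\\
\varepsilon&\text{otherwise.}
\end{cases}
$$
Thus an assignment $(a_1,\dots,a_v)\in\{0,1\}^v$ satisfies $C$ if and only if $a_i=c_i$ for some $i$. Let $\mathcal S(\phi)$ be the set of the strings $S_C$. The instance $(\mathcal S(\phi),\{Z\})$ is binary and is computable in polynomial time.

For example, take $\phi=(x_1)\land(x_4)\land(x_2\lor x_3)\land(\bar x_1\lor\bar x_2\lor\bar x_4)$. Then $Z=010\,010\,010$, and the clause strings are as follows, with the inserted characters underlined:
$$
\underline1\,010\,010\,010,\qquad
010\,010\,010\,\underline1,\qquad
010\,\underline1\,010\,\underline1\,010,\qquad
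\underline0\,010\,\underline0\,010\,010\,\underline0.
$$
The satisfying assignment $(1,0,1,1)$ corresponds to $\underline1\,0\,\underline0\,0\,\underline1\,0\,\underline1$. This is a subsequence of all four strings, but not of $Z$.

We begin with a reformulation that dispenses with the maximality of the missing solution.

**Observation 1.** *Let $\mathcal Z$ be a set of MCSs of $\mathcal S$. There is an MCS outside $\mathcal Z$ if and only if some common subsequence of $\mathcal S$ is a subsequence of no member of $\mathcal Z$.*

*Proof.* By its maximality, an MCS outside $\mathcal Z$ is a subsequence of no member of $\mathcal Z$. Conversely, a common subsequence with this property extends to an MCS, which cannot belong to $\mathcal Z$. ∎

Next, we check that the reduction produces a valid instance.

**Lemma 1.** *$Z$ is an MCS of $\mathcal S(\phi)$.*

*Proof.* Every $S_C$ contains $Z$ as a subsequence. The clauses $(x_1)$ and $(x_v)$ give the strings $1Z$ and $Z1$, so a common subsequence longer than $Z$ would be equal to both. But $1Z$ starts with $1$, while $Z1$ starts with $0$. ∎

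It remains to prove that the reduction is correct.

**Lemma 2.** *$\phi$ is satisfiable if and only if $\mathcal S(\phi)$ has a common subsequence $X$ with $X\not\preceq Z$.*

*Proof.* Let $(a_1,\dots,a_v)$ satisfy $\phi$, and put
$$X=a_1\,0\,a_2\,0\cdots0\,a_v.$$
Given a clause $C$, choose $i$ with $a_i=c_i$. Since $00$, $01$ and $10$ are all subsequences of $R=010$,
$$
X=(a_1 0)\cdots(a_{i-1}0)\;a_i\;(0a_{i+1})\cdots(0a_v)
\;\preceq\;R^{i-1}\,c_i\,R^{v-i}\;\preceq\;S_C .
$$
So $X$ is a common subsequence. In the scan of $Z$ for $X$, the $j$-th copy of $R$ matches exactly $a_j0$: one of its first two characters matches $a_j$, and its last character matches the following $0$. After all $v-1$ copies, $a_v$ is still unmatched. Hence $X\not\preceq Z$.

Conversely, let $X$ be a common subsequence with $X\not\preceq Z$. The scan of $Z$ for $X$ never empties its suffix, so at each gap $i$ it awaits some character $a_i\in\{0,1\}$. We claim that $(a_1,\dots,a_v)$ satisfies $\phi$.

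Suppose that it falsifies a clause $C$, so that $c_i\ne a_i$ for all $i$. Then the scan of $S_C$ for $X$ skips every inserted character. Indeed, by induction on $i$, it reaches $c_i$ with the same suffix as the scan of $Z$ has at gap $i$. It therefore awaits $a_i$, and $c_i$ changes nothing. The two scans thus end with the same nonempty suffix, contradicting $X\preceq S_C$. ∎

By Lemmas 1 and 2 and Observation 1, $(\mathcal S(\phi),\{Z\})$ is a valid instance of Another MCS, and its answer is yes exactly when $\phi$ is satisfiable.

The problem is also in NP. The common subsequence in Observation 1 is a certificate of length at most $n$, and it is verified by scanning the strings of $\mathcal S$ and $\mathcal Z$. The validity of an input can be checked in polynomial time too, since a common subsequence is maximal exactly when no insertion of one character gives a common subsequence. We have proved:

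**Theorem 1.** *Another MCS is NP-complete, even for binary strings and $|\mathcal Z|=1$.*

## 4 Conclusion

We proved the NP-completeness of Another MCS by inserting the literals of each clause into the string $(010)^{v-1}$. Any common subsequence that does not fit into this string reveals a satisfying assignment through the characters that its greedy scan awaits at the gaps. The same reduction shows that enumeration, indexing and assessment are intractable for binary strings, unless P = NP.

The reduction uses one string per clause. It therefore does not address the questions raised in [2] on counting and indexing MCSs when the number of strings is a parameter.
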